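# Large deviations of the density in interacting quantum gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a large deviation principle for the density of a continuum Bose or Fermi gas with a superstable interaction, observed inside an arbitrarily large container. It holds at every temperature and chemical potential, including at phase transitions, and its rate function is the thermodynamic free energy. This solves a problem of Lebowitz, Lenci and Spohn. We then consider the dilute three-dimensional Bose gas, including hard spheres, above the critical density. On the scale of the healing length, and again in an arbitrarily large container, we prove a second large deviation principle whose rate function is the Gross–Pitaevskii functional.

## 1. Introduction

Let $H_V$ be the Hamiltonian on the Bose or Fermi Fock space over $L^2(V)$ given by
$$H_V=-\sum_i\Delta_i+U,\qquad U=\sum_{i<j}v(x_i-x_j).$$
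Here $V$ is a bounded open subset of $\mathbb R^d$ with Dirichlet conditions, or a torus. The operator is defined by its quadratic form. For hard cores, $e^{-\beta H_V}$ vanishes on the orthogonal complement of the form domain.

Let $\mathbb P$ be the law of the particle positions in the state proportional to $e^{-\beta(H_V-\mu N)}$. We write $N(u)=\sum_i u(x_i)$, $N(D)=N(1_D)$ and $\varphi_\kappa=\varphi(\cdot/\kappa)$. We seek large deviation principles (LDPs), in the vague topology, for
$$\xi_\kappa=\kappa^{-d}\sum_i\delta_{x_i/\kappa},$$
where $\kappa$ runs through any sequence tending to infinity.

### Previous results

Lebowitz, Lenci and Spohn [LLS, (1.11)] asked whether density deviations in a subregion of an interacting quantum gas are governed by the free energy, as they are classically. They proved this for ideal gases without condensation.

Gallavotti, Lebowitz and Mastropietro [GLM] proved it for bounded finite-range interactions when both the typical and the observed densities are small. They also treated Boltzmann statistics, weakly coupled lattice or one-dimensional fermions, and bosons with $\mu<-2B$, where $B$ is the stability constant. They note that their restrictions exclude quantum phase transitions, and that general superstable potentials seem to require new ideas.

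For quantum spin systems there are results at high temperature [LR, NR] and in one dimension [Og]. The classical method compares the local state with a local Gibbs state, and this comparison was recently shown to fail for some quantum systems [Pe, We].

In the condensed *ideal* gas, Tamura and Zagrebnov [TZ] found an LDP with speed $\kappa^{d-2}$ instead of $\kappa^d$. There is a measure-valued analogue for random interlacements [LS].

For the *interacting* dilute Bose gas, the free energy is known to first order in the scattering length [Se, Yi, BBCD]. Condensation is known in boxes of Gross–Pitaevskii size [DS], and a recent preprint gives it in the thermodynamic limit at a positive temperature [OAI]. In mean-field limits, there are large deviation estimates for ground states [Ra] and limit laws for typical thermal density fluctuations [DNR]. To my knowledge, no density LDP was known for a gas with short-range interactions in the condensed regime.

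### All temperatures and densities

Let $n_z$ be the number of particles in the cell $z+[0,1)^d$, $z\in\mathbb Z^d$. Let $v:\mathbb R^d\to(-\infty,\infty]$ be even and measurable. We assume that, for some $A,\alpha>0$,

* **(S)** $U\ge A\sum_z n_z^2-BN$;
* **(R)** $v(x)\ge -C(1+|x|)^{-d-\alpha}$ for all $x$, and $v(x)\le C|x|^{-d-\alpha}$ for large $|x|$.

This includes hard spheres and Lennard-Jones potentials. The pressure
$$p(\mu)=\lim(\beta|V|)^{-1}\log\operatorname{Tr}e^{-\beta(H_V-\mu N)}$$
exists along cubes and is finite and convex [Ru]. Put
$$f(r)=\sup_{\mu'}\{\mu' r-p(\mu')\},\qquad J(r)=\beta\,[f(r)-\mu r+p(\mu)].$$

**Theorem 1.** *Assume (S) and (R), with Bose or Fermi statistics. Let $d\ge1$, $\beta>0$ and $\mu\in\mathbb R$. Let $V=V_\kappa$ be bounded open sets such that $V_\kappa/\kappa$ eventually contains every compact set.*

*Then $\xi_\kappa$ satisfies the LDP with speed $\kappa^d$. The rate function is good. It equals $\int J(r(x))\,dx$ on measures $r(x)dx$ and $+\infty$ on all other measures.*

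*Moreover, for every bounded Jordan measurable $D$ with $|D|>0$, the density $N(\kappa D)/|\kappa D|$ satisfies the LDP with speed $|\kappa D|$ and rate function $J$.*

### The healing length

Now take bosons on the torus $V=\mathbb R^3/L\mathbb Z^3$, identified with $[-L/2,L/2)^3$. Let $v=a^{-2}v_1(\cdot/a)$, where $v_1:\mathbb R^3\to[0,\infty]$ is radial and measurable, vanishes for $|x|>R$, and has scattering length $1$. Let $\rho_c=\zeta(3/2)(4\pi\beta)^{-3/2}$.

**Theorem 2.** *Fix $\beta,g>0$ and $\rho>\rho_c$. Let $\kappa\to\infty$ with*
$$8\pi a=g\kappa^{-2},\qquad \mu=8\pi a(\rho+\rho_c),\qquad L/\kappa\to\infty .$$
*Then $\xi_\kappa$ satisfies the LDP with speed $\kappa$ and good rate function*
$$I(r)=\beta\int_{\mathbb R^3}\Big(\big|\nabla\sqrt{r-\rho_c}\big|^2+\frac g2(r-\rho)^2\Big)dx .$$
*Here $I=\infty$ unless the measure has a density $r\ge\rho_c$ with $\sqrt{r-\rho_c}-\sqrt{\rho-\rho_c}\in H^1$. For every compactly supported Riemann integrable $\varphi$,*
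$$\lim\kappa^{-1}\log\mathbb E\,e^{\kappa^{-2}N(\varphi_\kappa)}=P(\varphi):=\sup_r\Big\{\int\varphi r-I(r)\Big\}.\tag{1}$$

In particular, $\rho$ is the limiting density. As $g\downarrow0$, $P(\varphi)$ increases to
$$\rho\int\varphi+(\rho-\rho_c)\langle\varphi,(-\beta\Delta-\varphi)^{-1}\varphi\rangle$$
whenever $\varphi\ge0$ and $\|\sqrt\varphi(-\beta\Delta)^{-1}\sqrt\varphi\|<1$. This is the formula of [TZ].

Neither theorem bounds the size of the container, so the thermodynamic limit may be taken first. Theorem 2 makes no assertion about long-range order beyond the scale $\kappa$.

By rescaling lengths we set $\beta=1$ in all proofs. Constants never depend on $V$ or $\kappa$.

## 2. A reverse Golden–Thompson inequality

For a function $F$ of the configuration, bounded on each particle sector, put
$$Z_W(F)=\operatorname{Tr}e^{-H_W+\mu N+F},\qquad \Phi(F)=\log\frac{Z_V(F)}{Z_V(0)}.$$
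The function $\log Z_W(F)$ increases with $W$ and $F$, and is convex in $F$. Thermodynamic arguments control $\Phi$. The next lemma relates it to probabilities. The proof combines Davies' exponential conjugation with Liouville's formula for Gram determinants.

**Lemma 3.** *For bounded Lipschitz $u$,*
$$\Phi(N(u))\le\log\mathbb E\,e^{N(u)}\le\Phi\big(N(u+\tfrac14|\nabla u|^2)\big).$$

*Proof.* The first inequality is Golden–Thompson. For the second, work in one particle sector and put $F=N(u)$, so that $|\nabla F|^2=N(|\nabla u|^2)$. Multiplication by $e^{\tau F}$ preserves the form domain. In the sense of forms,
$$\operatorname{Re}\langle e^{\tau F}\Psi,He^{-\tau F}\Psi\rangle=\langle\Psi,(H-\tau^2|\nabla F|^2)\Psi\rangle.$$
Put $\Psi(s)=e^{(s-1/2)F}e^{-sH}e^{F/2}\Psi$. For $0<s\le1$ it follows that
$$\frac12\frac d{ds}\|\Psi(s)\|^2\le\big\langle\Psi(s),(-H+F+\tfrac14|\nabla F|^2)\Psi(s)\big\rangle.\tag{2}$$
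Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of the operator on the right. Let $b_1\ge b_2\ge\cdots$ be those of $e^{F/2}e^{-H}e^{F/2}$, with orthonormal eigenvectors $\Psi_j$.

The Gram determinant of $\Psi_1(s),\dots,\Psi_k(s)$ is positive. It equals $1$ at $s=0$ and $(b_1\cdots b_k)^2$ at $s=1$. Its logarithmic derivative is unaffected by a fixed change of basis, so at any given $s$ we may take these vectors orthonormal. By (2) and Ky Fan's principle, the logarithmic derivative is at most $2(\lambda_1+\dots+\lambda_k)$.

Hence $\sum_{j\le k}\log b_j\le\sum_{j\le k}\lambda_j$ for all $k$. Since the exponential is convex and increasing, $\sum b_j\le\sum e^{\lambda_j}$. Multiply by $e^{\mu N}$ and sum over sectors. ∎

## 3. Proof of Theorem 1

A *box* is an open cube with corners in $\mathbb Z^d$. For a box $Q$ of side $\ell$, let $Q_s$ be the concentric box of side $\ell+2s$, and let $Q^\pm=Q_{\pm\lfloor\sqrt\ell\rfloor}$. Put
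$$S_Q=\sum_{\text{cells in }Q}n_z^2,\qquad\Omega_Q=\sum_z\big(1+\operatorname{dist}(z,Q)/\ell\big)^{-d-\alpha}n_z^2 .$$
By (S), $-U+(\mu+\lambda)N+\frac A2S_Q\le-N+C_\lambda\ell^d$ for configurations in $Q$. Comparison with an ideal gas gives
$$0\le\log Z_Q(\lambda N+tS_Q)\le C_\lambda\ell^d\qquad(|t|\le A/2).\tag{3}$$
By convexity, changing $t$ from $0$ to a small $\delta$ changes this logarithm by $O(|\delta|\ell^d)$.

This also gives the existence of $p$ under our hypotheses. Pack a large cube with boxes of side $\ell$ separated by $\lfloor\sqrt\ell\rfloor$. Their mutual interaction is at most $o(1)\sum n_z^2$ as $\ell\to\infty$, so the lower limit defining $p$ is at least the upper limit.

**Lemma 4.** *There are numbers $\delta_\ell\to0$, independent of $V$ and of the position of $Q$, with the following property. If $u$ is bounded, $0\le t\le A/2$ and $F=N(u)+tS_Q$, then*
$$Z_V(F-\delta_\ell\Omega_Q)\le Z_{Q^+}(F)\,Z_{V\setminus\overline Q}(F).\tag{4}$$
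*If also $Q\subset V$ and $\ell$ is large, then*
$$Z_V(F+\delta_\ell\Omega_Q)\ge Z_{Q^-}(F)\,Z_{V\setminus\overline Q}(F).\tag{5}$$

*Proof.* We use IMS localization in Fock space and average over the position of the cut. For an integer $0\le s<\lfloor\sqrt\ell\rfloor$, choose smooth functions with $\chi_1^2+\chi_2^2=1$ and $|\nabla\chi_i|\le C$, such that $\chi_1=1$ near $\overline{Q_s}$ and $\operatorname{supp}\chi_1\subset Q_{s+1}$.

The map $\phi\mapsto\chi_1\phi\oplus\chi_2\phi$ induces an isometry from the Fock space over $V$ into the tensor product of those over $Q^+$ and $V\setminus\overline Q$. In position space it gives each particle the label $i$ with probability $\chi_i^2$. Under this isometry:

* the kinetic energy increases by $N(|\nabla\chi_1|^2+|\nabla\chi_2|^2)$;
* $F$ is the sum of its values on the two labelled configurations;
* the sum of their potential energies is $U$ minus the interaction between different labels.

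By (R) and $2n_zn_{z'}\le n_z^2+n_{z'}^2$, the total increase in energy is at most $E_s=\sum_zc_{s,z}n_z^2$, where
$$c_{s,z}\le C(1+\operatorname{dist}(z,\partial Q_s))^{-\alpha}.$$
For $\operatorname{dist}(z,Q)\ge\ell$ we also have $c_{s,z}\le C\ell^d\operatorname{dist}(z,Q)^{-d-\alpha}$. The min–max principle gives
$$Z_V(F-E_s)\le Z_{Q^+}(F)\,Z_{V\setminus\overline Q}(F).\tag{6}$$
The average of $E_s$ over $s$ is at most $\delta_\ell\Omega_Q$ with $\delta_\ell\to0$. Convexity proves (4).

For (5), restrict the form to states supported in $Q^-\cup(V\setminus\overline Q)$. The two sets are at distance at least $\lfloor\sqrt\ell\rfloor$. By (R), their interaction is at most $\delta_\ell\Omega_Q$, after enlarging $\delta_\ell$. ∎

**Lemma 5.** *There is $t_0>0$ such that $\Phi(t_0\Omega_Q)\le C\ell^d$ for all $V$ and all boxes $Q$ of sufficiently large side $\ell$.*

*Proof.* Let $m=\sup_Q\Phi(\frac A4S_Q)$, over boxes of side $\ell$. It is finite because $V$ is bounded. The function $\Omega_Q$ is at most a constant times a convex combination of the $S_{Q+\ell k}$, $k\in\mathbb Z^d$. Hence $\Phi(t\Omega_Q)\le Ctm$ for $0\le t\le t_0$, if $t_0$ is small.

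By (3), (4) and $Z_{V\setminus\overline Q}(0)\le Z_V(0)$, we have $\Phi(\frac A2S_Q-\delta_\ell\Omega_Q)\le C\ell^d$. Therefore
$$\Phi(\tfrac A4S_Q)\le\tfrac12\Phi(\tfrac A2S_Q-\delta_\ell\Omega_Q)+\tfrac12\Phi(\delta_\ell\Omega_Q)\le C\ell^d+C\delta_\ell m.$$
Taking the supremum gives $m\le C\ell^d$ for large $\ell$. ∎

Put $\pi(\lambda)=p(\mu+\lambda)-p(\mu)$. Its Legendre transform is $J$.

**Proposition 6.** *For compactly supported Riemann integrable $\varphi$,*
$$\lim\kappa^{-d}\log\mathbb E\,e^{N(\varphi_\kappa)}=\int\pi(\varphi(x))\,dx.$$

*Proof.* Let $Q\subset V$ have side $\ell$. Let $u,u'$ be bounded by $C$ and supported within distance $C\ell$ of $Q$. Suppose they agree outside $Q$ and equal $\lambda,\lambda'$ respectively on $Q$.

We have $|N(u)|\le\frac{t_0}2\Omega_Q+C\ell^d$. Lemma 5 and the inequality $\Phi(F)\ge-\Phi(-F)$ give $|\Phi(N(u)+t\Omega_Q)|\le C\ell^d$ for $|t|\le t_0/2$, and likewise for $u'$. By convexity, the terms $\pm\delta_\ell\Omega_Q$ in Lemma 4 therefore change $\Phi$ by $o(\ell^d)$. Dividing (4) for $u'$ by (5) for $u$ cancels the exterior factor:
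$$\Phi(N(u'))-\Phi(N(u))\le\log Z_{Q^+}(N(u'))-\log Z_{Q^-}(\lambda N)+o(\ell^d).$$
On $Q^+$ we have $N(u')\le\lambda'N+\delta S_{Q^+}+C\delta^{-1}|Q^+\setminus Q|$ for every $\delta>0$. By (3), the right side above is at most $\ell^d[\pi(\lambda')-\pi(\lambda)]+o(\ell^d)$. Exchanging $u$ and $u'$ yields
$$\Phi(N(u'))-\Phi(N(u))=\ell^d[\pi(\lambda')-\pi(\lambda)]+o(\ell^d).$$

Now tile space by boxes of side $\lfloor\theta\kappa\rfloor$. Build the upper and lower step functions of $\varphi_\kappa$ one box at a time; for fixed $\theta$ the number of steps is bounded. Letting $\kappa\to\infty$ and then $\theta\to0$ gives $\kappa^{-d}\Phi(N(\varphi_\kappa))\to\int\pi(\varphi)$.

For smooth $\varphi$, we have $|\nabla\varphi_\kappa|^2=O(\kappa^{-2})$, so Lemma 3 proves the proposition. The general case follows by smooth approximation from above and below. ∎

*Proof of Theorem 1.* Proposition 6, applied to indicators of balls, gives exponential tightness. By [DZ, Theorem 4.5.3], the upper bound holds with rate function
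$$\nu\mapsto\sup_{\varphi\in C_c}\Big\{\int\varphi\,d\nu-\int\pi(\varphi)\,dx\Big\}.$$
By bounded approximation, the supremum may be taken over bounded Borel functions of compact support. Pointwise optimization then gives the stated rate function. The upper bound for $N(\kappa D)$ is Chernoff's inequality.

For the lower bounds, we claim that for finitely many disjoint bounded Jordan sets $D_i$ of positive measure, numbers $r_i$ and $\delta>0$,
$$\liminf\kappa^{-d}\log\mathbb P\big(\big|\xi_\kappa(D_i)-r_i|D_i|\big|<\delta\ \ \forall i\big)\ge-\sum_i|D_i|J(r_i).\tag{7}$$
Call $r$ *regular* if $r=\pi'(\lambda)$ at a point where $\pi$ is differentiable. Then $J(r)=\lambda r-\pi(\lambda)$. If all $r_i$ are regular, tilt $\mathbb P$ by $\exp\sum_i\lambda_iN(\kappa D_i)$. By Proposition 6 and Chernoff's inequality, the event has tilted probability tending to one, for every $\delta>0$. Undoing the tilt gives (7).

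The function $J$ is affine on each interval $[\pi'_-(\lambda),\pi'_+(\lambda)]$, and the endpoints are limits of regular values. These intervals cover the interior of the domain of $J$, and $J$ is continuous on its domain. Thus every finite pair $(r,J(r))$ is a limit of convex combinations of two regular pairs. Splitting each $D_i$ into two Jordan sets in the corresponding proportions proves (7) in general.

With one set, (7) is the lower bound for $N(\kappa D)$. Any vague neighbourhood of $r(x)dx$ contains an event as in (7), where the $D_i$ are small cubes and $r_i$ is the average of $r$ over $D_i$. Jensen's inequality and $J\ge0$ give $\sum|D_i|J(r_i)\le\int J(r)$. ∎

## 4. Proof of Theorem 2

We first bound the correlation functions uniformly in $\kappa$ and $L$, using integral equations of Ginibre's type [Gi]. We then add a small source, as in Bogoliubov's method of quasi-averages, and show that the mean field solves the Gross–Pitaevskii equation.

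Put $\varepsilon=\kappa^{-2}$ and $\rho_0=\rho-\rho_c$. From now on $Q$ denotes any cube of side $\kappa$ in the torus, $3Q$ is the concentric cube of side $3\kappa$, and $\kappa$ is large. For fixed $t>0$, define
$$M(t)=1+\kappa^{-1}\log\mathbb E\,e^{t\varepsilon N(Q)}.$$

### 4.1 A crude bound

**Lemma 7.** $M(t)\le C_t\kappa$.

*Proof.* On a cube of side $s\gg a$ containing a point $x'$, Dyson's lemma [LSSY, Lemma 2.5] gives
$$\int\Big(|\nabla\phi|^2+\tfrac12v(x-x')|\phi|^2\Big)\ge cas^{-3}\int_{|x-x'|>Ra}|\phi|^2 .$$
By Sobolev's inequality, the integral of $|\phi|^2$ over the omitted ball is at most $Ca^2(\|\nabla\phi\|^2+s^{-2}\|\phi\|^2)$. So two particles in a Neumann cube have energy at least $cas^{-3}$. Grouping $n$ particles into pairs gives the lower bound $c(n-1)as^{-3}$.

Divide $W=V$ or $W=3Q$ into such cubes, with $s^{-3}$ comparable to a large constant times $\kappa$. This gives $H_W\ge12N/\kappa-C|W|$. If $H^0_W$ is the kinetic energy, it follows that
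$$H_W-\mu N-4N/\kappa\ge\tfrac12H^0_W+N/\kappa-C|W|.$$
Thus $Z_V(4N/\kappa)<\infty$ and $Z_{3Q}(4N/\kappa)\le e^{C\kappa^3}$.

Repeat the proof of (6) with $\chi_1=1$ on $Q$, $\operatorname{supp}\chi_1\subset3Q$ and $|\nabla\chi_i|^2\le C\varepsilon$. Since $v\ge0$, only the kinetic error occurs:
$$\Phi\big(4N(Q)/\kappa-C\varepsilon N(3Q)\big)\le C\kappa^3.$$
The finite number $m=\Phi(2N(Q)/\kappa)$ is independent of $Q$. Convexity gives $m\le C\kappa^3+Cm/\kappa$, so $m\le C\kappa^3$.

Lemma 3 with $u=c\chi_1/\kappa$ and small $c$ now gives $\log\mathbb E\,e^{cN(Q)/\kappa}\le C\kappa^3$. Jensen's inequality finishes the proof. ∎

### 4.2 Collisions of Brownian paths

Let $G^t$ denote $e^{t\Delta}$ and its kernel. Put $G=G^1$ and $\gamma_n=\sum_{j=1}^nG^j$. For $n\le\kappa^2$ we have $\gamma_n\le C$ and $G^n*\gamma_n\le Cn^{-1/2}$.

A *leg* is a path $\omega:[0,1]\to V$. Let $\mathbb W_{xz}$ be the Brownian bridge measure on legs from $x$ to $z$, with total mass $G(x-z)$. Put
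$$q(\omega,\omega')=1-e^{-\int_0^1v(\omega(t)-\omega'(t))dt},\qquad T(x,x';z,z')=\iint q\;d\mathbb W_{xz}\,d\mathbb W_{x'z'}.$$
For tuples of points $X,Y$, put
$$\sigma(X;Y)=1+\sum_{i<j}|x_i-x_j|^{-1}+\sum_{i<j}|y_i-y_j|^{-1}.$$

**Lemma 8.** *Let $\sigma$ be evaluated at the starting points and the final points of the legs involved, and let $\mathsf d$ be the diameter of the set of all these points.*

*(a) $T\le C\varepsilon\sigma e^{-c\mathsf d^2}$.*

*(b) For fixed $x\ne x'$ and $z\ne z'$, $\varepsilon^{-1}T$ converges to*
$$T_0=g\int_0^1dt\int_{\mathbb R^3}dy\;G^t(x-y)G^t(x'-y)G^{1-t}(z-y)G^{1-t}(z'-y).$$

*(c)* $\displaystyle\int q(\omega_1,\omega_2)\,q(\omega_1,\omega_3)\prod_{i=1}^3\mathbb W_{x_iz_i}(d\omega_i)\le C\varepsilon^{7/4}\sigma^2e^{-c\mathsf d^2}$.

*Proof.* Legs of diameter at least $\ell$ have mass at most $Ce^{-c\ell^2}$. Hence both integrals are at most $Ce^{-c\mathsf d^2}$, and legs of diameter at least $L/10$ contribute at most $Ca^{10}e^{-c\mathsf d^2}$. We may therefore work in $\mathbb R^3$.

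For (a) and (b), factor out the heat kernel of the centre of mass. The relative motion $\mathsf B_t$ has generator $2\Delta$ and kernel $k_t$. Kill it at rate $v$, and call its lifetime $\tau$. With $r=x-x'$ and $r'=z-z'$, the remaining factor of $T$ is
$$E_r\big[k_{1-\tau}(\mathsf B_\tau-r');\ \tau<1\big].\tag{8}$$

A contributing path visits the ball of radius $Ra$. The probability of doing so by time $1/2$ is at most $Ca|r|^{-1}e^{-c|r|^2}$, by the strong Markov property at radius $|r|/2$. The subsequent transition density to $r'$ is at most $Ce^{-c|r'|^2}$. Time reversal handles visits after time $1/2$. This proves (a).

The survival probability is the zero-energy scattering solution, as in the Kac–Luttinger description of the scattering length. So $P_r(\tau<\infty)=a/|r|$ for $|r|>Ra$, and this probability is at most $Ra/|r|$ everywhere. The Markov property and dominated convergence give
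$$a^{-1}P_r(t<\tau<\infty)\to E_r|\mathsf B_t|^{-1}=8\pi\int_t^\infty k_s(r)\,ds .$$
Since $|\mathsf B_\tau|\le Ra$ and $r'\ne0$, the quantity (8) divided by $a$ tends to $8\pi\int_0^1k_t(r)k_{1-t}(r')dt$. Restoring the centre of mass gives (b).

For (c), let $b=a^{-1/100}$. If $\mathsf d>b$, the Gaussian bound suffices. Otherwise, call a leg regular if
$$|\omega(t)-\omega(s)|\le2b\max(|t-s|,a^2)^{1/2}\quad\text{for all }s,t.$$
Irregular legs have mass $O(a^{10})$.

Fix a regular $\omega_1$, and put $\ell=\min(|x_1-x_2|,|z_1-z_2|)$. Suppose $\ell\ge Cba$ with $C$ large. If $\omega_2$ is regular and $q(\omega_1,\omega_2)>0$, then the two legs are within $O(ba)$ of each other at some time $t\in a^2\mathbb Z$ with $\min(t,1-t)\ge c\ell^2/b^2$. The mass of such $\omega_2$ is at most
$$\sum_tC(ba)^3\min(t,1-t)^{-3/2}\le Cb^4a/\ell .$$
This bound is trivial when $\ell<Cba$. The same estimate applies to $\omega_3$, so the integral is at most $Cb^8a^2\sigma^2$. Interpolating with the Gaussian bound proves (c). ∎

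### 4.3 Sources and integral equations

Let $\mathsf b,\mathsf b^*$ be the annihilation and creation operators. For functions with $|u|\le C\varepsilon$ and $0\le h\le C\varepsilon$, let $\langle\cdot\rangle$ be the state
$$\Xi(u,h)^{-1}\,e^{\mathsf b(h)}e^{N(u)/2}e^{-H_V}e^{N(u)/2}e^{\mathsf b^*(h)},$$
where $\Xi$ normalizes the trace. The Gibbs state corresponds to $u=\mu$ and $h=0$.

For $f_i\ge0$, Cauchy–Schwarz gives
$$\prod_i\mathsf b^*(f_i)\prod_i\mathsf b(f_i)\le\prod_i\|f_i\|_1N(f_i).\tag{9}$$
Expand $e^{\mathsf b(h)}$ and $e^{\mathsf b^*(h)}$. Only terms of equal degree contribute to the trace. By (9) and $\sum_k x^ky^k/k!^2\le e^{x+y}$,
$$\Xi(u,0)\le\Xi(u,h)\le e^{\|h\|_1}\,\Xi(u+h,0)<\infty.\tag{10}$$

Let $\Gamma(X;Y)=\langle\prod_{y\in Y}\mathsf b^*(y)\prod_{x\in X}\mathsf b(x)\rangle$. By the Feynman–Kac formula, this is the total mass of the following positive measure $\mathsf M_{X;Y}$, which we use as its pointwise definition.

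1. Integrate over three finite point sets, called *internal vertices*, *sources* and *sinks*, each with the measure $\sum_n dz_1\cdots dz_n/n!$. Give each source and sink the weight $h$.
2. Sum over all bijections from $X\cup\{\text{sources}\}\cup\{\text{internal vertices}\}$ to $Y\cup\{\text{sinks}\}\cup\{\text{internal vertices}\}$. Join matched points by legs with the measures $\mathbb W$.
3. Give each leg the weight $w(\omega)=e^{(u(\omega(0))+u(\omega(1)))/2}$ and each pair of legs the weight $1-q$. Divide by $\Xi(u,h)$.

Under the probability measure $\mathsf M_{\emptyset;\emptyset}$, the internal vertices are the particle positions in the state $\langle\cdot\rangle$. Time reversal gives $\Gamma(X;Y)=\Gamma(Y;X)$.

**Removal rule.** A sum over selected legs can be integrated as follows. Specify the type of each endpoint of the selected legs, and which internal endpoints coincide. There are finitely many such patterns. For each pattern, integrate over the selected sources, sinks, internal vertices and legs, with all weights involving them. Integrate the remaining legs with $\mathsf M_{X';Y'}$. Here $X'$ consists of those points of $X$, and those selected internal vertices, at which no selected leg starts. The tuple $Y'$ is defined in the same way using ends. Each selected leg increases $|X|+|Y|$ by at most two. The rule is simply the cancellation of the factors $1/n!$ when points are selected.

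Let $\Theta_\omega=\prod_{\omega'}(1-q(\omega,\omega'))$, with the product over the legs of a configuration. Removing the leg that starts at $x$ gives
$$\begin{aligned}\Gamma(x,X;Y)={}&\sum_{y\in Y}\int\mathbb W_{xy}(d\omega)\,w(\omega)\,\mathsf M_{X;Y\setminus y}[\Theta_\omega]\\&+\int dz\int\mathbb W_{xz}(d\omega)\,w(\omega)\Big(\mathsf M_{z,X;Y}[\Theta_\omega]+h(z)\mathsf M_{X;Y}[\Theta_\omega]\Big).\end{aligned}\tag{11}$$
We also have the Bonferroni inequalities
$$0\le\sum_{\omega'}q(\omega,\omega')-(1-\Theta_\omega)\le\sum_{\omega'\ne\omega''}q(\omega,\omega')q(\omega,\omega'').\tag{12}$$
Define the absorption term
$$\mathcal A(x;Y)=\int dz\int\mathbb W_{xz}(d\omega)\,\mathsf M_{z;Y}[1-\Theta_\omega].$$
We abbreviate $\Gamma(x)=\Gamma(x;\emptyset)$. A superscript $(n)$ means that $G^n$ has been applied in every variable.

**Lemma 9.** *Suppose $M\ge1$ and $\langle e^{\varepsilon N(Q)}\rangle\le e^{\kappa M}$ for all $Q$. Let $k=|X|+|Y|$ and $1\le n\le\kappa^2$. Then, with constants depending on $k$,*
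$$\Gamma(X;Y)\le CM^{k/2},\tag{13}$$
$$\Gamma(x,X;Y)=G^n_x\Gamma(x,X;Y)+\sum_{y\in Y}\gamma_n(x-y)\Gamma(X;Y\setminus y)+O\big(n\varepsilon\,\sigma(x,X;Y)M^{(k+3)/2}\big),\tag{14}$$
$$\mathcal A(x;y)\ge\frac12\int T(x,x';z,z')\,\Gamma(z,z';x',y)\,dx'dz\,dz'-C\varepsilon^{7/4}M^3.\tag{15}$$
*If $M=O(1)$, then also*
$$\begin{aligned}\mathcal A(x;\emptyset)={}&\int T(x,x';z,z')\Gamma(z,z';x')\,dx'dz\,dz'+\int T(x,x';z,x')\Gamma(z)\,dx'dz\\&+\int T(x,z;z,z')\Gamma(z')\,dz\,dz'+O(\varepsilon^{7/4}).\end{aligned}\tag{16}$$

*Proof.* Use $\Theta\le1$, $w\le e^{C\varepsilon}$ and $h\le C\varepsilon$ in (11), and iterate $n$ times:
$$\Gamma(x,X;Y)\le C\Big[G_x^n\Gamma(x,X;Y)+\sum_y\Gamma(X;Y\setminus y)+\Gamma(X;Y)\Big].\tag{17}$$
Applying this in every variable bounds $\Gamma$ by $C\Gamma^{(n)}$ plus suprema of correlation functions with fewer points.

Take $n=\lfloor\kappa^2\rfloor$. Then $G^n$ is at most a constant times a convex combination of functions $\kappa^{-3}1_Q$. The hypothesis gives $\langle(N(Q)/\kappa^3)^j\rangle\le C_jM^j$. Hence Cauchy–Schwarz and (9) give $\Gamma^{(n)}(X;Y)\le CM^{k/2}$. Induction on $k$ proves (13).

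Next replace $w$ and $\Theta$ by $1$, and $h$ by $0$, in (11). The errors from $w$ and $h$ are bounded using (13). For the error from $\Theta$, use $1-\Theta_\omega\le\sum_{\omega'}q(\omega,\omega')$, remove $\omega'$, and apply (13) and Lemma 8(a). This proves (14) for $n=1$. Iterate, using $G_x^j\sigma\le C\sigma$.

For the last two assertions, replace $1-\Theta_\omega$ in $\mathcal A$ by $\sum_{\omega'}q(\omega,\omega')$ and remove $\omega'$. This produces a factor $w(\omega')\Theta_{\omega'}$, in which we replace $\Theta_{\omega'}$ by $1$. By (12) and removal of a third leg, both errors are bounded by integrals of the expression in Lemma 8(c) against correlation functions with at most six points. Each singularity of $\sigma^2$ involves an integrated vertex, and $|x|^{-2}$ is locally integrable. So the errors are $O(\varepsilon^{7/4}M^3)$.

All patterns for $\omega'$ contribute nonnegative terms. Keeping only the one with two distinct internal endpoints gives (15). When $Y=\emptyset$, there are exactly two other patterns without a source or sink: $\omega'$ is closed, or it starts at $z$. Patterns with a source or sink contribute $O(\varepsilon^2)$, as does replacing $w$ by $1$. This gives (16). ∎

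### 4.4 The uniform bound

**Proposition 10.** $M(t)\le C_t$.

*Proof.* Take $h=0$ and $u=\mu+t\varepsilon1_Q$. By Hölder's inequality and translation invariance, Lemma 9 applies with $M=M(t+1)\le C\kappa$. Put $K=1+\sup_{x,y}\Gamma(x;y)$. Convexity in $t$ gives $M(t)\le1+tK$. We shall prove
$$K\le C(1+\kappa^{-1/20}M).\tag{18}$$
Twenty iterations of (18), followed by Lemma 7, then give $M(t)\le C(1+\kappa^{-1}M(t+20))\le C$.

Let $n=\lceil\kappa^{1.7}/M\rceil$ and $n'=\lceil\kappa^{1.9}/M\rceil$. Let $x_0$ maximize $\Gamma^{(n)}(x;x)$. We estimate $\mathcal A^{(n)}(x_0;x_0)$ from both sides.

By (11),
$$e^{-C\varepsilon}\Gamma(x;y)\le G(x-y)+G_x\Gamma(x;y)-\mathcal A(x;y).$$
The kernel $\Gamma^{(n)}$ is positive definite, so $\Gamma^{(n)}(z;x_0)\le\Gamma^{(n)}(x_0;x_0)$ for all $z$. Smoothing the last display and evaluating at $(x_0,x_0)$ gives
$$\mathcal A^{(n)}(x_0;x_0)\le Cn^{-3/2}+C\varepsilon K.\tag{19}$$

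For the lower bound, apply (14) in each of four variables:
$$\Gamma(z,z';x',y)=\Gamma^{(n')}(z,z';x',y)+O(K+n'\varepsilon\sigma M^3).$$
By (13), the first term on the right has Lipschitz constant at most $CM^2/\sqrt{n'}$. By Lemma 8(a),(b) and Fatou's lemma, the measure
$$G^n(x_0-x)\,G^n(x_0-y)\,T(x,x';z,z')\,dx\,dy\,dx'dz\,dz'$$
has mass between $c\varepsilon$ and $C\varepsilon$. After normalization, $\sigma(z,z';x',y)$ has mean $O(1)$, and each point has mean distance $O(\sqrt n)$ from $x_0$. So (15) gives
$$\varepsilon^{-1}\mathcal A^{(n)}(x_0;x_0)\ge c\,\Gamma^{(n')}(x_0,x_0;x_0,x_0)-C\Big(K+n'\varepsilon M^3+M^2\sqrt{n/n'}+\varepsilon^{3/4}M^3\Big).\tag{20}$$

Put $m=\Gamma^{(n')}(x_0;x_0)\le K$. The commutation relations and nonnegativity of variance give $\Gamma^{(n')}(x_0,x_0;x_0,x_0)\ge m^2-Cm$. Applying (17) in both variables, first with $n$ and then with $n'-n$, gives
$$K\le C+C\Gamma^{(n)}(x_0;x_0)\le C'+C'm.$$
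Combining these facts with (19) and (20),
$$K^2\le C\Big(1+\kappa^2n^{-3/2}+n'\varepsilon M^3+M^2\sqrt{n/n'}+\varepsilon^{3/4}M^3\Big)\le C(1+\kappa^{-1/10}M^2).$$
This is (18). ∎

By Hölder's and Jensen's inequalities, Proposition 10 implies
$$\big|\log\mathbb E\,e^{\varepsilon N(\varphi_\kappa)}\big|\le C'\kappa\qquad\text{whenever }|\varphi(x)|\le Ce^{-|x|}.\tag{21}$$
The same bound holds if $\varepsilon N(Q)$ is added to the exponent, uniformly in $Q$.

### 4.5 The variational problem

The functional $I$ is strictly convex on its domain, since its gradient term is convex in $r$. With $\zeta=\sqrt{r-\rho_c}$, we have $|r-\rho|\ge\sqrt{\rho_0}\,|\zeta-\sqrt{\rho_0}|$. So $I$ controls $\|\zeta-\sqrt{\rho_0}\|_{H^1}$. By Rellich's theorem and weak lower semicontinuity, its level sets are vaguely compact.

The function $P(\varphi)-\rho\int\varphi$ is convex and lies between $0$ and $\|\varphi\|_2^2/(2g)$. It is therefore continuous in $L^2$. For $\varphi\in C_c$, the supremum in (1) has a unique maximizer $r_\varphi$, and $I(r_\varphi)\le C\|\varphi\|_2^2$. By compactness and uniqueness, $t\mapsto r_{\varphi+t\varphi'}$ is vaguely continuous for $\varphi'\in C_c$. Consequently
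$$\frac d{dt}P(\varphi+t\varphi')=\int\varphi'\,r_{\varphi+t\varphi'}.\tag{22}$$

**Lemma 11.** *Fix $\varphi\in C_c^\infty$ and $C_0$. Let $t\in[0,1]$, let $k$ be Lipschitz with $0<k\le3\eta$, and let $0\le\psi\le C_0$ solve*
$$-\Delta\psi+g(\psi^2-\rho_0)\psi-t\varphi\psi=k\quad\text{on }\mathbb R^3.\tag{23}$$
*Then $\int\varphi(\rho_c+\psi^2)-\int\varphi\,r_{t\varphi}\to0$ as $\eta\to0$, uniformly in $t,k,\psi$.*

*Proof.* By elliptic regularity $\psi\in C^2$. It is positive, since at a zero we would have $-\Delta\psi\le0<k$.

Choose $R_1$ so that a ball of radius $R_1$ has lowest Dirichlet eigenvalue $g\rho_0/2$. Take such a ball disjoint from $\operatorname{supp}\varphi$, with centre $x$ and ground state $e$, normalized by $\max e=e(x)=1$. Let $c_*$ be the largest number with $c_*e\le\psi$. At a touching point $y$,
$$g(\rho_0-\psi(y)^2)\psi(y)\le-\Delta\psi(y)\le\tfrac12g\rho_0\psi(y).$$
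Hence $\psi(x)\ge c_*\ge\psi(y)\ge\sqrt{\rho_0/2}$. This holds for all $x$ outside a fixed compact set.

Along any sequence $\eta\to0$, a subsequence of $(t,\psi)$ converges, locally in $C^1$, to a bounded solution of (23) with $k=0$. The limit obeys the same lower bound, and is positive by the strong maximum principle. Outside a compact set,
$$\Delta(\psi-\sqrt{\rho_0})=g\psi(\psi+\sqrt{\rho_0})\,(\psi-\sqrt{\rho_0}),$$
and the coefficient is bounded below by a positive constant. So $\psi-\sqrt{\rho_0}$ and $\nabla\psi$ decay exponentially.

Put $\mathcal E(\zeta)=I(\rho_c+\zeta^2)-t\int\varphi\zeta^2$. For $\zeta\ge0$ of finite energy, the equation and integration by parts give
$$\mathcal E(\zeta)-\mathcal E(\psi)=\int\Big(\psi^2|\nabla(\zeta/\psi)|^2+\frac g2(\zeta^2-\psi^2)^2\Big)\ge0.$$
Thus $\rho_c+\psi^2=r_{t\varphi}$ for every such limit. Together with the continuity of $t\mapsto r_{t\varphi}$, this proves the lemma. ∎

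### 4.6 Derivation of the Gross–Pitaevskii equation

Fix $\varphi\in C_c^\infty$ and $0<\eta\le1$. Choose $f_1,f_2,\ldots\in C_c^\infty$ with $\|f_j\|_{C^1}\le2^{-j}$ and with span dense in $C_0(\mathbb R^3)$. For $t\in[0,1]$ and $s\in[0,1]^{\mathbb N}$, put
$$k_s(x)=\eta\exp\Big(-|x|+\sum_js_jf_j(x)\Big),\qquad h=\varepsilon k_s(\cdot/\kappa),\qquad u=\mu+t\varepsilon\varphi_\kappa,$$
and let $F_\kappa(t,s)=\kappa^{-1}\log\Xi(u,h)$.

We have $\|h\|_1\le C\eta\kappa$. By (21) and convexity, $\log\Xi(u+h,0)-\log\Xi(u,0)\le C\eta\kappa$. Hence (10) gives
$$F_\kappa(1,s)-F_\kappa(0,s)=\kappa^{-1}\log\mathbb E\,e^{\varepsilon N(\varphi_\kappa)}+O(\eta).\tag{24}$$
The path representation, (10) and (21) also give
$$\langle e^{\varepsilon N(Q)}\rangle\le\Xi(u+\varepsilon1_Q,h)/\Xi(u,h)\le e^{C\kappa}.$$
So Lemma 9 applies with $M=O(1)$, uniformly in $t,s,\eta$. Differentiating the weights $w$ gives
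$$\partial_tF_\kappa=\int\varphi(x)\,\Gamma(\kappa x;\kappa x)\,dx+O(\varepsilon),\tag{25}$$
where the error is the contribution of sources and sinks.

**Step 1: the sources concentrate.** We average over $s$, as in the perturbation arguments of Ghirlanda and Guerra for spin glasses. Under $\mathsf M_{\emptyset;\emptyset}$, put
$$S_j=\kappa^{-1}\sum_{\text{sources }x}f_j(x/\kappa),\qquad S_j'=\kappa^{-1}\sum_{\text{sinks }y}f_j(y/\kappa).$$
The joint factorial moment densities of the sources and sinks are $\Gamma(X;Y)\prod_Xh\prod_Yh$. By (13), all moments of $S_j$ and $S_j'$ are bounded.

Let $\mathsf c=\kappa^{-1}\mathsf b(hf_j(\cdot/\kappa))$. Positivity of the state gives
$$\operatorname{Cov}(S_j,S_j')=\langle\mathsf c^*\mathsf c\rangle-|\langle\mathsf c\rangle|^2\ge0.$$
Now $\partial_{s_j}F_\kappa$ is the mean of $S_j+S_j'$, which is bounded, and $\partial_{s_j}^2F_\kappa=\kappa\operatorname{Var}(S_j+S_j')$. Therefore
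$$\int_0^1(\operatorname{Var}S_j+\operatorname{Var}S_j')\,ds_j\le C_j/\kappa .$$
Integrate over $t$ and the other coordinates of $s$, and pass to a subsequence. By Fubini's theorem, there is an $s$ such that, for almost every $t$, all these variances tend to zero. Fix this $s$ and such a $t$.

**Step 2: local correlations.** For $0<\delta<1$ put $n=\lfloor\delta\kappa^2\rfloor$. By (14), $|\Gamma(x)-\Gamma^{(n)}(x)|\le C\delta$. Hence
$$|\Gamma(\kappa x)-\Gamma(\kappa y)|\le C\delta+C\delta^{-1/2}|x-y|.$$
So every subsequence has a further subsequence along which $\Gamma(\kappa x)$ converges locally uniformly to a continuous function $\psi(x)$, with $0\le\psi\le C_0$.

By Step 1 and the moment bounds, the mean of $S_iS_jS_l'$ converges to the product of the three limiting means. This mean equals
$$\int(f_ik_s)(x)\,(f_jk_s)(y)\,(f_lk_s)(z)\,\Gamma(\kappa x,\kappa y;\kappa z)\,dx\,dy\,dz+O(\kappa^{-1}).$$
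The functions $f_jk_s$ span a dense subspace of $L^1$. Thus $\Gamma(\kappa x,\kappa y;\kappa z)\to\psi(x)\psi(y)\psi(z)$ weak-$*$ in $L^\infty$. In the same way, $\Gamma(\kappa x;\kappa y)\to\psi(x)\psi(y)$.

Apply (14) successively in $x'$, $z$ and $z'$. Since $G^n*\gamma_n\le Cn^{-1/2}$,
$$\Gamma(z,z';x')=\Gamma^{(n)}(z,z';x')+\gamma_n(z-x')\Gamma(z')+\gamma_n(z'-x')\Gamma(z)+O(n^{-1/2}+\delta\sigma).$$
Translate all three points by $\kappa x$. The smoothed term then tends to $(e^{\delta\Delta}\psi)(x)^3$. Let $\gamma=\sum_{j\ge1}G^j$ on $\mathbb R^3$, so that $\gamma(0)=\rho_c$. Letting $\kappa\to\infty$ and then $\delta\to0$, we get, for $z\ne z'$,
$$\Gamma(\kappa x+z,\kappa x+z';\kappa x+x')\to\psi(x)^3+\psi(x)\big[\gamma(z-x')+\gamma(z'-x')\big].\tag{26}$$
The same argument with two points gives
$$\Gamma(\kappa x;\kappa x)\to\rho_c+\psi(x)^2.\tag{27}$$

**Step 3: the equation.** Insert (26) into (16), and use Lemma 8(a),(b) and dominated convergence. With $\gamma^+=\delta_0+\gamma$, where the Dirac mass accounts for the last two integrals in (16), we obtain
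$$\varepsilon^{-1}\mathcal A(\kappa x;\emptyset)\to\int T_0(0,x';z,z')\Big(\psi(x)^3+\psi(x)\big[\gamma^+(z-x')+\gamma^+(z'-x')\big]\Big)dx'dz\,dz'.$$
The total integral of $T_0$ is $g$. For every $\tau\in(0,1)$, we have $(G^\tau*\gamma^+*G^{1-\tau})(0)=\gamma(0)=\rho_c$. The limit is therefore $g(\psi^3+2\rho_c\psi)(x)$, and the convergence is bounded.

Since $\mathcal A(x;\emptyset)=O(\varepsilon)$, equation (11) reads
$$\Gamma(x)=\int G(x-z)\,e^{(u(x)+u(z))/2}\big(\Gamma(z)+h(z)\big)dz-\mathcal A(x;\emptyset)+O(\varepsilon^2).$$
Rescale $x$ by $\kappa$, divide by $\varepsilon$, and test against a function in $C_c^\infty$. On the test function, $\varepsilon^{-1}(1-e^{\varepsilon\Delta})$ converges to $-\Delta$. Using $\mu/\varepsilon=g(\rho_0+2\rho_c)$, we find
$$-\Delta\psi=\big(g\rho_0+2g\rho_c+t\varphi\big)\psi+k_s-g(\psi^3+2\rho_c\psi).$$
This is (23) with $k=k_s$.

**Step 4: conclusion.** By (25), (27) and Lemma 11, for almost every $t$,
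$$\limsup_\kappa\Big|\partial_tF_\kappa(t,s)-\int\varphi\,r_{t\varphi}\Big|\le o_\eta(1),$$
where $o_\eta(1)\to0$ as $\eta\to0$, independently of $t$, $s$ and the subsequence. The derivatives are uniformly bounded. Integrating in $t$ and using (22), (24) and $P(0)=0$, we get
$$\limsup_\kappa\big|\kappa^{-1}\log\mathbb E\,e^{\varepsilon N(\varphi_\kappa)}-P(\varphi)\big|\le o_\eta(1).$$
Every sequence has a subsequence as in Step 1, so this holds along the whole sequence. Letting $\eta\to0$ proves (1) for smooth $\varphi$. Approximation from above and below, with the continuity of $P$, extends it to Riemann integrable $\varphi$.

Finally, $\varepsilon N(\varphi_\kappa)=\kappa\int\varphi\,d\xi_\kappa$, so (1) gives exponential tightness at speed $\kappa$. We apply [DZ, Corollary 4.6.14]: an exponentially tight family on a locally convex space, whose limiting logarithmic moment generating function is finite and Gâteaux differentiable, satisfies the LDP with the Legendre transform as good rate function. We use it on the space of signed Radon measures with the vague topology. Differentiability is (22). Since $I$ is convex and lower semicontinuous, the Legendre transform of $P$ is $I$. This proves Theorem 2. ∎

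## References

* [BBCD] G. Basti, C. Boccato, S. Cenatiempo, A. Deuchert, *A new upper bound on the specific free energy of dilute Bose gases*, preprint (2025).
* [DNR] A. Deuchert, M. Napiórkowski, B. Ruba, *Random field approximation and local counting statistics for the weakly interacting thermal Bose gas*, arXiv:2609.12804.
* [DS] A. Deuchert, R. Seiringer, *Gross–Pitaevskii limit of a homogeneous Bose gas at positive temperature*, arXiv:1901.11363.
* [DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
* [Gi] J. Ginibre, *Some applications of functional integration in statistical mechanics*, in *Statistical Mechanics and Quantum Field Theory*, Gordon and Breach, 1971.
* [GLM] G. Gallavotti, J. L. Lebowitz, V. Mastropietro, *Large deviations in rarefied quantum gases*, arXiv:cond-mat/0107295.
* [LLS] J. L. Lebowitz, M. Lenci, H. Spohn, *Large deviations for ideal quantum systems*, J. Math. Phys. 41 (2000); arXiv:math-ph/9906014.
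* [LR] M. Lenci, L. Rey-Bellet, *Large deviations in quantum lattice systems: one-phase region*, arXiv:math-ph/0406065.
* [LS] X. Li, A.-S. Sznitman, *Large deviations for occupation time profiles of random interlacements*, Probab. Theory Related Fields 161 (2015).
* [LSSY] E. H. Lieb, R. Seiringer, J. P. Solovej, J. Yngvason, *The Mathematics of the Bose Gas and its Condensation*, Birkhäuser, 2005.
* [NR] K. Netočný, F. Redig, *Large deviations for quantum spin systems*, J. Stat. Phys. 117 (2004).
* [OAI] OpenAI, *Bose–Einstein condensation at positive temperature in the dilute hard-sphere gas*, preprint (2026), github.com/openai/math.
* [Og] Y. Ogata, *Large deviations in quantum spin chains*, Comm. Math. Phys. 296 (2010).
* [Pe] L. Pettinari, *A finite-range, translation-invariant counterexample to weak Gibbsianity*, arXiv:2610.41871.
* [Ra] S. Rademacher, *Large deviations for the ground state of weakly interacting Bose gases*, arXiv:2301.00430.
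* [Ru] D. Ruelle, *Statistical Mechanics: Rigorous Results*, Benjamin, 1969.
* [Se] R. Seiringer, *Free energy of a dilute Bose gas: lower bound*, arXiv:math-ph/0608069.
* [TZ] H. Tamura, V. A. Zagrebnov, *Large deviation principle for non-interacting boson random point processes*, arXiv:0909.1047.
* [We] M. Wesle, *A counterexample to the weak Gibbs and regularity conjectures*, arXiv:2611.06617.
* [Yi] J. Yin, *Free energies of dilute Bose gases: upper bound*, arXiv:0906.1322.
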